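\documentclass[a4paper,12pt,oneside]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cU}{\mathcal{U}}
\newcommand*{\fM}{\mathfrak{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Maximality of correspondence representations\\ via the bicommutant theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
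We give a short proof of Bilich's theorem that a representation of a C*- or W*-correspondence is maximal exactly when it is fully Cuntz-Pimsner covariant.
We multiply a single trivial dilation by unitaries commuting with the coefficient algebra and apply the bicommutant theorem.
The argument covers both kinds of correspondences at once, and it needs no classification of dilations, Morita theory, or comparison of representations.
\end{abstract}

\section{Introduction}

An isometry $T$ on a Hilbert space $H$ is maximal if $H$ reduces every isometry which extends $T$ to a larger space.
This forces $T$ to be unitary.
Indeed, if a unit vector $h$ is orthogonal to $TH$, then we can form $T\oplus 1$ on $H\oplus \C e$ and multiply it on the left by the unitary exchanging $h$ and $e$.
The result still extends $T$, but it sends $e$ into $H$.
We show that the same two operations, a direct sum followed by a unitary, are enough to determine the maximal representations of an arbitrary correspondence.

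The importance of maximality comes from the work of Dritschel and McCullough~\cite{DM}, who identified it with Arveson's unique extension property and used it to construct the C*-envelope.
Dilation theory for C*-correspondences was developed by Muhly and Solel~\cite{MS}.
Maximal representations were later described by Davidson and Katsoulis~\cite{DK} for multivariable dynamical systems and by Dor-On and Salomon~\cite{DS} for directed graphs.
Katsoulis and Ramsey~\cite{KR} and Kim~\cite{Kim} studied hyperrigidity, which asks that all Cuntz-Pimsner covariant representations be maximal.
Dessi, Kakariadis and Paraskevas~\cite{DKP} have since simplified the proof of Kim's hyperrigidity criterion.

The problem for an individual representation was solved in general by Bilich~\cite[Theorem 4.4]{Bilich}.
Let $X$ be a correspondence over $A$, and let $P_X$ be the support projection of its left action.
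This projection lies in $A^{**}$ in the C*-case and in $A$ in the W*-case.
Bilich proved that a representation $t\colon X\to\cB(H)$ is maximal if and only if the closed span of $t(X)H$ contains $P_XH$, a condition he named \emph{full Cuntz-Pimsner covariance}.

His proof, which is the only one we know of in this generality, has several stages.
Representations and dilations of $X$ are first transferred to $X^{**}$, and the dilations of a representation of a W*-correspondence are classified by block matrices.
Morita-Rieffel theory and the comparison theory of normal representations then supply a non-zero intertwiner.
Finally, this intertwiner is completed to an isometry with the help of a defect operator on a Fock space.

In this paper, we replace these stages by a symmetry argument.
We add to $(H,t)$ a representation $(K,s)$ which is faithful on the von Neumann algebra containing $P_X$.
Multiplying $t\oplus s$ by an $A$-linear unitary that fixes $t(X)H$ pointwise gives another dilation (Construction~\ref{con:twist}).
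If $(H,t)$ is maximal, then none of these unitaries can move $s(X)K$ out of $K$.
The bicommutant theorem now yields an element which annihilates $X$ and acts as the identity on the orthogonal complement of $t(X)H$ in $H$.
Full covariance follows at once (Theorem~\ref{t:main}).
The module $X^{**}$ serves only to define $P_X$ and to identify its action (Lemma~\ref{l:support}), and the Fock space serves only to show that $(K,s)$ exists.

No result of \cite{Bilich} is used, but the statement is due to Bilich, and our proof of the easy implication is his computation written for vectors.
The devices in the other implication are classical.
Multiplication of a representation by a unitary is familiar from Cuntz's description of the endomorphisms of $\mathcal{O}_n$~\cite{Cuntz}, and taking the span of a unitary orbit is the usual way to find a central support.
Our contribution is to combine them so that no intertwiner has to be produced.

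\section{Representations of correspondences}

Inner products are linear in the second variable, and $[S]$ denotes the closed linear span of a set $S$.
The definitions in this section agree with those of \cite[Section 2]{Bilich}.

\begin{definition}
A \emph{C*-correspondence} over a C*-algebra $A$ is a right Hilbert $A$-module $X$ with a non-degenerate $*$-homomorphism $\varphi\colon A\to\cL(X)$.
We speak of a \emph{W*-correspondence} when $A$ is a von Neumann algebra, $X$ is a W*-module (that is, it has a Banach predual), and $\varphi$ is normal.
\end{definition}

We fix a correspondence $X$ of either kind.
An \emph{$A$-representation} is a Hilbert space $H$ with a non-degenerate $*$-homomorphism $\rho_H\colon A\to\cB(H)$, which is required to be normal in the W*-case.
An operator intertwining two $A$-representations is called \emph{$A$-linear}.

\begin{definition}\label{d:rep}
A \emph{representation} $(H,t)$ of $X$ is an $A$-representation $H$ with a linear map $t\colon X\to\cB(H)$ satisfying
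\[
  \rho_H(a)t(\xi)=t(\varphi(a)\xi),\qquad
  t(\xi)\rho_H(a)=t(\xi a),\qquad
  t(\xi)^*t(\eta)=\rho_H(\langle\xi,\eta\rangle)
\]
for all $a\in A$ and $\xi,\eta\in X$.
\end{definition}

Every $A$-representation is contained in a representation of $X$, by the Fock construction of Pimsner~\cite{Pimsner} (see also \cite{MS}).

\begin{construction}\label{con:Fock}
Starting from an $A$-representation $K_0$, let $K_{n+1}=X\otimes_A K_n$, with inner product and left action
\[
  \langle \xi\otimes v,\eta\otimes w\rangle=\langle v,\rho_{K_n}(\langle\xi,\eta\rangle)w\rangle,
  \qquad
  \rho_{K_{n+1}}(a)(\xi\otimes v)=\varphi(a)\xi\otimes v.
\]
The action is non-degenerate because $\varphi$ is.
In the W*-case it is normal by induction, since its matrix coefficients on elementary tensors are normal.
On $K=\bigoplus_{n\geq0}K_n$, put $s(\xi)v=\xi\otimes v$ for $v\in K_n$.
The displayed formulas and the identity $\xi a\otimes v=\xi\otimes\rho_{K_n}(a)v$ show that $(K,s)$ is a representation of $X$.
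\end{construction}

\begin{definition}
A representation $(K,s)$ is a \emph{dilation} of $(H,t)$ if $K$ contains $H$ as an $A$-subrepresentation and $t(\xi)$ is the compression of $s(\xi)$ to $H$ for each $\xi\in X$.
The dilation is \emph{trivial} if both $H$ and $K\ominus H$ are invariant under $s(X)$.
We call $(H,t)$ \emph{maximal} if all its dilations are trivial.
\end{definition}

\section{Support projection}

We use one notation for both kinds of correspondences.
In the W*-case, let $\fM=A$, $\tilde X=X$, $\tilde\varphi=\varphi$, and $\tilde\rho_H=\rho_H$.
In the C*-case, let $\fM=A^{**}$ and $\tilde X=X^{**}$.
The latter is a W*-module over $\fM$ whose operations extend those of $X$, and $\cL(\tilde X)=\cK(X)^{**}$ \cite[Proposition 8.5.17]{BLM}.
We write $\tilde\varphi\colon\fM\to\cL(\tilde X)$ and $\tilde\rho_H\colon\fM\to\cB(H)$ for the unique normal extensions of $\varphi$ and $\rho_H$.
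By uniqueness, passing from $\rho_H$ to $\tilde\rho_H$ respects direct sums and subrepresentations.

In either case, $A$ is w*-dense in $\fM$ and $X$ is w*-dense in $\tilde X$.
As in every W*-module, the inner product of $\tilde X$ and the action of $\cL(\tilde X)$ on $\tilde X$ are separately w*-continuous \cite[Section 8.5]{BLM}.
The image of a normal representation is w*-closed, so von Neumann's bicommutant theorem takes the form
\begin{equation}\label{e:bicommutant}
  \rho_H(A)''=\tilde\rho_H(\fM)\qquad\text{for every $A$-representation $H$.}
\end{equation}

The \emph{support projection} of $X$ is the central projection $P_X\in\fM$ determined by $\ker\tilde\varphi=\fM(1-P_X)$.

\begin{lemma}\label{l:support}
Let $(K,s)$ be a representation of $X$ and let $a\in\fM$.
If $P_Xa=0$, then $\tilde\rho_K(a)s(X)=0$.
The converse holds when $\tilde\rho_K$ is faithful.
\end{lemma}
\begin{proof}
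For $\xi\in X$ and $b\in\fM$ we have
\[
  s(\xi)^*\tilde\rho_K(b)s(\xi)=\tilde\rho_K(\langle\xi,\tilde\varphi(b)\xi\rangle),
\]
because the two sides are w*-continuous in $b$ and agree for $b\in A$.
Taking $b=a^*a$, we see that $\tilde\rho_K(a)s(\xi)=0$ if and only if $\tilde\rho_K(\langle\tilde\varphi(a)\xi,\tilde\varphi(a)\xi\rangle)=0$.
On the other hand, $P_Xa=0$ means $\tilde\varphi(a)=0$, and by density this is equivalent to $\tilde\varphi(a)\xi=0$ for all $\xi\in X$.
Both claims follow.
\end{proof}

\section{Maximality criterion}

For a representation $(H,t)$, set $H_0=H\ominus[t(X)H]$.
The subspace $[t(X)H]$ is invariant under $\rho_H(A)$, so both it and $H_0$ are $A$-subrepresentations of $H$.

\begin{construction}\label{con:twist}
Let $(K,s)$ be a second representation of $X$.
Put $L=H_0\oplus K$, so that $H\oplus K=[t(X)H]\oplus L$.
For an $A$-linear unitary $U$ on $L$, define operators on $H\oplus K$ by
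\[
  s_U(\xi)(h+k)=t(\xi)h+Us(\xi)k,\qquad \xi\in X,\ h\in H,\ k\in K.
\]
Thus $s_U(\xi)$ is $t(\xi)\oplus s(\xi)$ multiplied on the left by the unitary $1_{[t(X)H]}\oplus U$.
Left multiplication by an $A$-linear unitary preserves the relations of Definition~\ref{d:rep}, so $(H\oplus K,s_U)$ is a representation of $X$.
It restricts to $t$ on $H$.
Hence it is a dilation of $(H,t)$, and it is trivial exactly when $Us(X)K\subset K$.
\end{construction}

\begin{definition}[{\cite[Definition 4.3]{Bilich}}]
A representation $(H,t)$ is \emph{fully Cuntz-Pimsner covariant} if $\tilde\rho_H(P_X)H\subset[t(X)H]$ or, equivalently, $\tilde\rho_H(P_X)H_0=0$.
\end{definition}

\begin{remark}
In the C*-case, Bilich states the condition for the w*-continuous extension $\tilde t$ of $t$ to $X^{**}$.
This makes no difference: $\tilde t(X^{**})$ lies between $t(X)$ and its w*-closure, so $[\tilde t(X^{**})H]=[t(X)H]$.
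\end{remark}

\begin{theorem}[{\cite[Theorem 4.4]{Bilich}}]\label{t:main}
Let $X$ be a C*-correspondence or a W*-correspondence.
The maximal representations of $X$ are precisely the fully Cuntz-Pimsner covariant ones.
\end{theorem}
\begin{proof}
Suppose that $(H,t)$ is maximal.
Choose a representation $(K,s)$ of $X$ with $\tilde\rho_K$ faithful, by applying Construction~\ref{con:Fock} to a faithful normal unital representation $K_0$ of $\fM$.
Let $\cU$ be the group of $A$-linear unitaries on $L=H_0\oplus K$, and set
\[
  N=[\,Us(\xi)k : U\in\cU,\ \xi\in X,\ k\in K\,].
\]
All the dilations $s_U$ of Construction~\ref{con:twist} are trivial, and therefore
\[
  s(X)K\subset N\subset K.
\]
The subspace $N$ reduces the group $\cU$, and $\cU$ spans $\rho_L(A)'$.
Hence the projection of $L$ onto $L\ominus N$ belongs to $\rho_L(A)''$, and by \eqref{e:bicommutant} it equals $\tilde\rho_L(a)$ for some $a\in\fM$.
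The first inclusion above gives $\tilde\rho_K(a)s(X)=0$, so $P_Xa=0$ by Lemma~\ref{l:support}.
The second shows that $a$ acts as the identity on $H_0$.
We conclude that
\[
  \tilde\rho_H(P_X)H_0=\tilde\rho_H(P_Xa)H_0=0.
\]

Conversely, suppose that $\tilde\rho_H(P_X)H_0=0$, and let $(K,s)$ be any dilation of $(H,t)$.
For $\xi\in X$ and $h\in H$, the vector $s(\xi)h$ and its projection $t(\xi)h$ onto $H$ have the same squared norm $\langle h,\rho_H(\langle\xi,\xi\rangle)h\rangle$.
Thus $s(\xi)h=t(\xi)h$, and $H$ is invariant.
Now let $k\in K\ominus H$.
The vector $s(\xi)k$ is orthogonal to $t(X)H$, since
\[
  \langle s(\xi)k,t(\eta)h\rangle=\langle s(\xi)k,s(\eta)h\rangle
  =\langle k,\rho_H(\langle\xi,\eta\rangle)h\rangle=0
\]
for all $\eta\in X$ and $h\in H$.
It is also orthogonal to $H_0$, because the projection $\tilde\rho_K(P_X)$ annihilates $H_0$ and fixes $s(\xi)k$, by Lemma~\ref{l:support} applied to $1-P_X$.
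Therefore $K\ominus H$ is invariant as well, and the dilation is trivial.
\end{proof}

The first half of the proof used the triviality of only one family of dilations, which gives the following test.

\begin{corollary}\label{cor:test}
Fix a representation $(K,s)$ of $X$ with $\tilde\rho_K$ faithful.
A representation $(H,t)$ is maximal if and only if $Us(X)K\subset K$ for every $A$-linear unitary $U$ on $H_0\oplus K$.\qed
\end{corollary}

\begin{example}
Faithfulness on $A$ alone is not enough in Corollary~\ref{cor:test}.
Let $X=A=C[0,1]$, so that $P_X=1$, and let both $A$ and $X$ act on $K=L^2[0,1]$ by multiplication.
On $H=\ell^2(\mathbb{N})$, put $\rho_H(f)=f(0)1$ and $t(f)=f(0)S$, where $S$ is the unilateral shift.
Then $H_0=\ker S^*\neq0$, so $(H,t)$ is not maximal.
However, $H_0$ is the kernel of the coordinate function acting on $H_0\oplus K$.
Every $A$-linear unitary thus maps $H_0$ onto itself and preserves $K$, and all the dilations $s_U$ are trivial.
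\end{example}

\end{document}
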